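\documentclass[a4paper,10pt]{scrartcl}

\usepackage[left=3cm, right=3cm, top=2.4cm, bottom=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newcounter{ThNr}
\DeclareRobustCommand{\newTh}[1]{\refstepcounter{ThNr}\textbf{Theorem \arabic{ThNr}}\label{#1}\\}
\newcounter{LNr}
\DeclareRobustCommand{\newL}[1]{\refstepcounter{LNr}\textbf{Lemma \arabic{LNr}}\label{#1}\\}
\renewcommand{\arraystretch}{1.15}

\begin{document}
\parskip1.7explus1exminus0.5ex
\parindent0mm

\begin{center}
\textbf{\Large \boldmath Two-colored complete graphs on more than $4k$ vertices\\ without a monochromatic $(k+1)$-connected subgraph}

\vspace*{3ex}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Matula showed that the edges of $K_{4k}$ can be colored with two colors so that no monochromatic subgraph is $(k+1)$-connected. Bollob\'as and Gy\'arf\'as raised the question whether $4k+1$ vertices always force such a subgraph. We answer it in the negative by an explicit coloring on $4k+\lfloor k/36\rfloor$ vertices. In the other direction, we prove that more than $\big(3+\sqrt{5/3}\big)k$ vertices suffice, which lowers Matula's factor from $4.915$ to $4.291$. For $c\geq 3$ colors and $k\geq 2$, Matula's construction on $2ck$ vertices is never optimal, and for $c\to\infty$ the problem reduces to Mader's problem on average degrees.
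\end{abstract}

\hrulefill

In 1983, Matula \cite{Matula} introduced the Ramsey numbers of connectivity. Let $r_c(k+1)$ be the least $n$ such that every coloring of the edges of $K_n$ with $c$ colors has a monochromatic $(k+1)$-connected subgraph. For $c\geq 2$ and $k\geq 1$, he proved
$$2ck+1~\leq~ r_c(k+1)~<~\tfrac{10}{3}\,ck+1 \qquad\text{and}\qquad 4k+1~\leq~ r_2(k+1)~<~\Big(3+\sqrt{\tfrac{11}{3}}\Big)k+1\,.$$

Bollob\'as and Gy\'arf\'as \cite{BG} conjectured that, for $n\geq 4k+1$, every two-coloring of $K_n$ has a monochromatic $(k+1)$-connected subgraph on at least $n-2k$ vertices. Liu, Morris and Prince \cite{LMP} confirmed this for $n\geq 13k-2$, and Fujita and Magnant \cite{FM} for $n>6.5k$. Lo, Wu and Xie \cite{LWX} then showed that the true threshold for a subgraph of this order is $5k-\Theta(\sqrt{k})$.

Their counterexample only restricts the order of the subgraph. It leaves open a more basic question, which was pointed out by Bollob\'as and Gy\'arf\'as and again in \cite[end of Section 2]{LMP}: does every two-coloring of $K_{4k+1}$ have a monochromatic $(k+1)$-connected subgraph of any order? Equivalently, is Matula's lower bound on $r_2(k+1)$ the exact value? We show that it is not, even asymptotically.

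\newTh{lower}
\textit{Let $k,m\in\mathbb{N}$ with $k\geq 36m$. There is a two-coloring of $K_{4k+m}$ without a monochromatic $(k+1)$-connected subgraph. Hence, $r_2(k+1)\geq 4k+\big\lfloor\frac{k}{36}\big\rfloor+1$.}

The smallest instance is a two-coloring of $K_{145}$ without a monochromatic $37$-connected subgraph. We also improve Matula's upper bound, which is the best one we are aware of.

\newTh{upper}
\textit{If $n>\Big(3+\sqrt{\frac{5}{3}}\Big)k$, then every two-coloring of $K_n$ has a monochromatic $(k+1)$-connected subgraph on more than $2k$ vertices.}

For comparison, Mader \cite{Mader} conjectured that a large graph on $n$ vertices without a $(k+1)$-connected subgraph has at most $\frac{3}{2}\big(k-\frac{1}{3}\big)(n-k)$ edges. Even this bound, applied to each color separately, would only give the factor $3+\sqrt{3}>4.73$.

Our arguments bear some resemblance to the approach of Krone \cite{Krone} to Mader's problem, which builds on work of Carmesin \cite{Carmesin}. He takes a graph apart along separators of size $k$ and keeps track of disjoint anticliques on the way. In a two-coloring, the anticliques of one color are the cliques of the other, so the two decompositions interact. For Theorem \ref{lower}, we let the cliques that are split off in one color serve as the anticliques needed in the separators of the other color. For Theorem \ref{upper}, we pass to Krone's relaxation of connectivity and bound how much the two colors can gain together. This part also uses counting ideas from \cite{LMP} and \cite{LWX}, which are identified in Section 3.

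\subsection*{More than two colors}

With a third color, a much simpler arrangement of anticliques exceeds Matula's lower bound for every $k\geq 2$.

\newTh{three}
\textit{For $c\geq 3$ and $k\in\mathbb{N}$, we have $r_c(k+1)\geq 2ck+\big\lfloor\frac{k}{2}\big\rfloor+1$.}

For many colors, only the density of a color class matters. Let $d_k$ be the supremum of the average degrees of all graphs without a $(k+1)$-connected subgraph. By Mader's construction \cite{Mader} and by \cite[Theorem 1\,(3)]{Krone}, we have $3k-1\leq d_k\leq 3.109\,k-1$.

\newTh{many}
\textit{For every $k\in\mathbb{N}$, we have $r_c(k+1)/c\to d_k$ as $c\to\infty$.}

Theorems \ref{three} and \ref{many} are proved in Section 4.

\section{Anticliques in separators and a strengthening of the upper bound}

All graphs are finite and simple, all colorings are edge colorings, and $k\in\mathbb{N}=\{1,2,\dots\}$ is fixed.
\begin{itemize}
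\item An \textit{anticlique} is a set of pairwise nonadjacent vertices.
\item For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$.
\item We call a graph \textit{thin} if it has no $(k+1)$-connected subgraph. Every graph on at most $k+1$ vertices is thin.
\end{itemize}

Our explicit colorings are verified by repeated use of the following lemma. Its third alternative is the mechanism behind Mader's construction, in which many disjoint copies of $K_k$ are joined to one anticlique of size $k$.

\newL{deletion}
\textit{Let $S$ be a vertex set of a graph $G$ with $|N(S)|\leq k$, such that one of the following holds:
\begin{enumerate}
\item[(i)] $G[S\cup N(S)]$ is thin;\vspace*{-1ex}
\item[(ii)] $S$ is an anticlique;\vspace*{-1ex}
\item[(iii)] $N(S)$ contains an anticlique of at least $|S|$ vertices.
\end{enumerate}
If $G-S$ is thin, then so is $G$.}

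\textbf{Proof.~} A $(k+1)$-connected subgraph of $G$ has to meet $S$. It cannot be separated by $N(S)$, so it lies in $G[S\cup N(S)]$. This settles (i).

Under (ii) or (iii), the set $S\cup N(S)$ consists of an anticlique $I$ and at most $k$ further vertices. The vertices of $I$ have degree at most $k$ in $G[S\cup N(S)]$. Hence, a $(k+1)$-connected subgraph of this graph would avoid $I$ and have at most $k$ vertices, which is impossible. Thus (i) holds. \hfill $\Box$

In particular, vertices of degree at most $k$ may always be deleted.

Following Krone \cite{Krone}, a nonempty graph is \textit{$(k,k)$-solidary} if $|N(S)|>k$ for every vertex set $S$ with $1\leq |S|\leq k$. Such a graph has more than $2k$ vertices. In Section 3 we prove:

\textbf{Theorem \ref{upper}a}\\
\textit{If $n>\Big(3+\sqrt{\frac{5}{3}}\Big)k$, then every two-coloring of $K_n$ has a monochromatic $(k,k)$-solidary subgraph.}

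To deduce Theorem \ref{upper}, call the colors red and blue, and let $H$ be a red $(k,k)$-solidary subgraph. We may assume that $H$ contains all red edges on its vertex set. If $H$ is not $(k+1)$-connected, then at most $k$ vertices separate it into two nonempty sides. As $H$ is $(k,k)$-solidary, both sides have more than $k$ vertices. All edges between them are blue, so there is a blue $K_{k+1,k+1}$, which is $(k+1)$-connected.

\section{Proof of Theorem \ref{lower}}

The known coloring of $K_{4k}$ (see \cite{BG, LMP}) consists of four sets $A,B,C,D$ of size $k$. The edges inside $A$, inside $D$, and between consecutive sets of the sequence $A,C,B,D$ are red, and all others are blue. We enlarge $D$ by $m$ vertices and recolor some edges.

The main obstacle is the blue complete bipartite graph between $A$ and $D$, in which the vertices of $A$ now have degree $k+m$. Some of them need red neighbors in $D$. We make room for these red edges by deleting, in the red graph, first a small part of $D$ and then a small part $B_1$ of $B$. For this, the edges between $B_1$ and $C$ have to be blue, and we absorb them by splitting $C$ into three parts.

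\subsection*{The coloring}

We take pairwise disjoint sets of the following sizes.
$$\begin{array}{llll}
|A_1|=\dots=|A_4|=4m\,, & |A_5|=10m\,, & |A_6|=k-26m\,,\\
|B_1|=4m\,, & |B_2|=11m\,, & |B_3|=k-15m\,,\\
|C_1|=10m\,, & |C_2|=k-15m\,, & |C_3|=5m\,,\\
|D_0|=\dots=|D_4|=m\,, & |D_5|=6m\,, & |D_6|=4m\,,\quad |D_7|=m\,, & |D_8|=k-15m\,.
\end{array}$$
Let $A,B,C,D$ be the unions of the sets with the respective letter. Then $|A|=|B|=|C|=k$ and $|D|=k+m$. Several indices denote a union, for example $C_{13}=C_1\cup C_3$. We abbreviate $F=D_{01234}$, so $|F|=5m$.

The following edges are red, and all other edges are blue:
\begin{itemize}
\item the edges inside $A$ and the edges inside $D_8$;\vspace*{-1ex}
\item the edges between $A$ and $C$, except for those between $A_5$ and $C_3$;\vspace*{-1ex}
\item the edges between $B_2$ and $C_{12}$, between $B_3$ and $C$, and between $B$ and $D$;\vspace*{-1ex}
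\item the edges between $A_i$ and $D_i$, for $1\leq i\leq 4$;\vspace*{-1ex}
\item the edges between $C_1$ and $C_3$, between $C_{13}$ and $D_{678}$, and between $C_2$ and $D_{56}$.
\end{itemize}
For reference, we list the resulting neighborhoods, where $1\leq i\leq 4$ and the vertex itself is to be omitted.
$$\begin{array}{c|l|l}
\text{vertex in} & \text{red neighbors} & \text{blue neighbors}\\ \hline
A_i & A,\ C,\ D_i & B,\ D\setminus D_i\\
A_5 & A,\ C_{12} & B,\ C_3,\ D\\
A_6 & A,\ C & B,\ D\\ \hline
B_1 & D & A,\ B,\ C\\
B_2 & C_{12},\ D & A,\ B,\ C_3\\
B_3 & C,\ D & A,\ B\\ \hline
C_1 & A,\ B_{23},\ C_3,\ D_{678} & B_1,\ C_{12},\ F,\ D_5\\
C_2 & A,\ B_{23},\ D_{56} & B_1,\ C,\ F,\ D_{78}\\
C_3 & A\setminus A_5,\ B_3,\ C_1,\ D_{678} & A_5,\ B_{12},\ C_{23},\ F,\ D_5\\ \hline
D_0 & B & A,\ C,\ D\\
D_i & A_i,\ B & A\setminus A_i,\ C,\ D\\
D_5 & B,\ C_2 & A,\ C_{13},\ D\\
D_6 & B,\ C & A,\ D\\
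D_7 & B,\ C_{13} & A,\ C_2,\ D\\
D_8 & B,\ C_{13},\ D_8 & A,\ C_2,\ D\setminus D_8
\end{array}$$

\subsection*{The red graph is thin}

We delete the following sets $S$ one after another, each time using the stated alternative of Lemma \ref{deletion}. The set $N(S)$ is always taken in the graph that is left at that point.
$$\begin{array}{c|l|l|l|l}
 & S & N(S) & |N(S)| & \text{alternative}\\ \hline
1 & D_0 & B & k & \text{(ii)}\\
2 & B_1 & D\setminus D_0 & k & \text{(ii)}\\
3 & D_i~~(i=1,\dots,4) & A_i\cup B_{23} & 4m+(k-4m) & \text{(ii)}\\
4 & A & C & k & \text{(i), see below}\\
5 & C_2\cup D_5 & B_{23}\cup D_6 & (k-4m)+4m & \text{(iii) with } B_{23}\\
6 & B_2 & C_1\cup D_{678} & 10m+(k-10m) & \text{(ii)}\\
7 & D_{67} & B_3\cup C_{13} & (k-15m)+15m & \text{(ii)}\\
8 & B_3 & C_{13}\cup D_8 & 15m+(k-15m) & \text{(ii)}
\end{array}$$
In step 5, we have $|B_{23}|=k-4m\geq k-9m=|S|$. After step 8, only the $k$ vertices of $C_{13}\cup D_8$ are left.

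For step 4, we have to show that the red graph on $A\cup C$ is thin. In this graph, every vertex of $C_2$ has the neighborhood $A$, and every vertex of $C_3$ has the neighborhood $(A\setminus A_5)\cup C_1$. Both sets have size $k$, so we may delete $C_2$ and $C_3$. Now every vertex of $C_1$ has the neighborhood $A$ and may be deleted as well. This leaves the $k$ vertices of $A$.

\subsection*{The blue graph is thin}

Here we use the following sequence.
$$\begin{array}{c|l|l|l|l}
 & S & N(S) & |N(S)| & \text{alternative}\\ \hline
1 & C_1 & B_1\cup C_2\cup F\cup D_5 & 4m+(k-15m)+5m+6m & \text{(i), see below}\\
2 & C_2 & B_1\cup C_3\cup F\cup D_{78} & 4m+5m+5m+(k-14m) & \text{(iii) with } D_8\\
3 & C_3 & A_5\cup B_{12}\cup F\cup D_5 & 10m+15m+5m+6m & \text{(iii) with } A_5\\
4 & B & A & k & \text{(iii) with } A\\
5 & A_i~~(i=1,\dots,4) & D\setminus D_i & k & \text{(ii)}\\
6 & D_8 & A_{56}\cup (D\setminus D_8) & (k-16m)+16m & \text{(ii)}
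\end{array}$$
In step 3, we have $|N(S)|=36m\leq k$. In all other steps, $|N(S)|=k$. The anticliques in steps 2 to 4 are large enough, since $|D_8|=|C_2|$, $|A_5|>|C_3|$ and $|A|=|B|$. After step 6, only the $k$ vertices of $A_{56}\cup(D\setminus D_8)$ are left.

For step 1, we have to show that the blue graph on $B_1\cup C_{12}\cup F\cup D_5$ is thin. In this graph, all neighbors of a vertex of $D_5$ lie in $C_1\cup F\cup D_5$, which has $21m\leq k$ vertices. All neighbors of a vertex of $B_1$ lie in $B_1\cup C_{12}$, which has $k-m$ vertices. So we may delete $D_5$ and $B_1$, which leaves the $k$ vertices of $C_{12}\cup F$.

Hence, both color classes of this coloring of $K_{4k+m}$ are thin. \hfill $\Box$

\section{Proof of Theorem \ref{upper}a}

We decompose both color classes and count the edges that meet an initial part of each decomposition. Such a count appears in \cite{LMP} and, in a refined form, in \cite{LWX}. The latter paper also contains the dichotomy behind Lemma \ref{one gain} and a version of Lemma \ref{loss}, for initial parts that end as soon as more than $2k$ vertices are removed. The new step is to refine the decompositions to two compatible linear orders. This lets us stop at any vertex, and thereby prescribe the size of the overlap of the two initial parts.

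Throughout this section, we fix a red-blue coloring of the complete graph on a set $V$ of $n$ vertices without a monochromatic $(k,k)$-solidary subgraph.

Every nonempty $W\subseteq V$ has a nonempty subset of at most $k$ vertices with at most $k$ red neighbors in the rest of $W$. By iterating this, we partition $V$ into \textit{red pieces} $P_1,P_2,\dots$ of at most $k$ vertices each, such that the set $P'_i$ of red neighbors of $P_i$ in $P_{i+1}\cup P_{i+2}\cup\dots$ has at most $k$ vertices. In the same way, we obtain \textit{blue pieces} $Q_j$ and sets $Q'_j$.

Number the vertices from $1$ to $n$. The \textit{red order} $<_r$ sorts the vertices $v\in P_i\cap Q_j$ lexicographically by $(i,j,v)$, and the \textit{blue order} $<_b$ sorts them by $(j,i,v)$. Thus:
\begin{equation}\label{agree}
\text{On each piece of either color, the two orders agree.}
\end{equation}
Let $\rho(v)$ and $\beta(v)$ be the numbers of vertices that come after $v$ in its red piece and in its blue piece, respectively. Further, let
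$$f(v)~=~\big|\{w>_r v: vw \text{ is red}\}\big|+\big|\{w>_b v: vw \text{ is blue}\}\big|\,.$$
Clearly, $f(v)\leq 2k+\rho(v)+\beta(v)$. In fact, a vertex can only profit from one of its two pieces.

\newL{one gain}
\textit{Every vertex $v$ satisfies $f(v)\leq 2k+\max\{\rho(v),\beta(v)\}$.}

\textbf{Proof.~} Let $v\in P_i\cap Q_j$. Let $P$ and $Q$ be the sets of vertices after $v$ in $P_i$ and in $Q_j$, respectively, and let $T=P'_i\cup Q'_j$. The two sets counted by $f(v)$ are disjoint subsets of $P\cup Q\cup T$. As $|T|\leq 2k$, it is enough to show that $P\subseteq Q\cup T$ or $Q\subseteq P\cup T$.

Otherwise, there are $x\in P\setminus(Q\cup T)$ and $y\in Q\setminus(P\cup T)$, and these vertices are distinct. By \eqref{agree}, we have $x>_b v$. Since $x\notin Q$, the blue piece of $x$ comes after $Q_j$. As $y\in Q_j$ and $x\notin Q'_j$, the edge $xy$ is not blue. By symmetry, it is not red either, a contradiction. \hfill $\Box$

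So $f(v)<3k$ for all $v$. On a set of vertices, there is an additional quadratic loss. As in \cite[Lemma 2]{Krone}, the losses of several parts are merged by the Cauchy--Schwarz inequality.

\newL{loss}
\textit{Let $M$ be a set of $s$ vertices that are among the first $3k$ vertices in both orders. Then}
$$\sum_{v\in M}f(v)~\leq~3ks-\frac{s^2}{12}-\frac{s}{2}\,.$$

\textbf{Proof.~} Let $I$ be a set of at most $k$ consecutive vertices of the red order, and let $0\leq \ell<k$. We claim that at most $\ell$ vertices $v\in I$ satisfy $\rho(v)\geq k-\ell$.

Let $v$ be the first such vertex, if there is one, and let $P_i$ be its red piece. The last $k-\ell$ vertices of $P_i$ come after $v$ and have $\rho<k-\ell$. If all vertices in question lie in $P_i$, then the claim follows from $|P_i|\leq k$. Otherwise, these last $k-\ell$ vertices belong to $I$, and the claim follows from $|I|\leq k$.

Hence, the $h$-th largest value of $\rho$ on $I$ is at most $k-h$, and every $S\subseteq I$ satisfies
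\begin{equation}\label{interval}
\sum_{v\in S}\rho(v)~\leq~k|S|-\frac{|S|^2+|S|}{2}\,.
\end{equation}
The same holds for $\beta$ and the blue order.

In each order, cover the first $3k$ vertices by three disjoint intervals of at most $k$ vertices. Assign $v\in M$ to its red interval if $\rho(v)\geq\beta(v)$, and to its blue interval otherwise. This partitions $M$ into six sets, say of sizes $s_1,\dots,s_6$. By Lemma \ref{one gain} and \eqref{interval},
$$\sum_{v\in M}f(v)~\leq~3ks-\frac{1}{2}\sum_{i=1}^6 s_i^2-\frac{s}{2}\,,$$
and the lemma follows from $\sum s_i^2\geq s^2/6$. \hfill $\Box$

\newL{count}
\textit{For every integer $s$ with $0\leq s\leq \min\{n,\,6k-n\}$, we have ~$(n-3k)s-\frac{5}{12}s^2\leq k^2$.}

\textbf{Proof.~} Starting with empty sets, we alternately extend an initial segment $X$ of the red order and an initial segment $Y$ of the blue order by one vertex. In each step, $M=X\cap Y$ grows by at most one vertex, and eventually $M=V$. So we can stop when $|M|=s$. Then $|X|$ and $|Y|$ differ by at most $1$, and $|X|+|Y|\leq n+s\leq 6k$. Hence $|X|,|Y|\leq 3k$, and Lemma \ref{loss} applies to $M$.

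Let $a=|X\setminus Y|$ and $b=|Y\setminus X|$. Consider the edges that meet both $X$ and $Y$. These are the edges between $X\setminus Y$ and $Y\setminus X$ and the edges that meet $M$, so their number is $ab+s(n-s)+\binom{s}{2}$. We charge each red one to its first end in the red order, which lies in $X$. We charge each blue one to its first end in the blue order, which lies in $Y$.

A vertex $v\in M$ is charged at most $f(v)$ times. Now let an edge $vw$ be charged to $v\in X\setminus Y$, where $v\in P_i$. Then $vw$ is red and $v<_r w$. Moreover, $w\in Y$ and hence $w<_b v$. By \eqref{agree}, we have $w\notin P_i$, so $w\in P'_i$. Thus $v$ is charged at most $k$ times. By symmetry, so is every vertex of $Y\setminus X$. Altogether,
$$ab+sn-\frac{s^2}{2}-\frac{s}{2}~\leq~k(a+b)+3ks-\frac{s^2}{12}-\frac{s}{2}\,,$$
that is,
$$(n-3k)s-\frac{5}{12}s^2~\leq~k^2-(a-k)(b-k)\,.$$
The integers $a-k$ and $b-k$ differ by at most $1$, so their product is nonnegative. \hfill $\Box$

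\textbf{Proof of Theorem \ref{upper}a.~} Suppose that $n>\big(3+\sqrt{5/3}\big)k$. After restricting the coloring, we may assume that $n=3k+t$ with $t=\big\lfloor\sqrt{5/3}\,k\big\rfloor+1$. Then $t\leq 2k$ and $3t^2\geq 5k^2+1$. Lemma \ref{count} applies to all integers $s\in[0,\,3k-t]$.

\textbf{Case I:} $\frac{6}{5}t\leq 3k-t$.

Let $s$ be the integer nearest to $\frac{6}{5}t$. Then $s\leq 3k-t$ and $\big|s-\frac{6}{5}t\big|\leq\frac{2}{5}$. Contrary to Lemma \ref{count},
$$ts-\frac{5}{12}s^2~=~\frac{3}{5}t^2-\frac{5}{12}\Big(s-\frac{6}{5}t\Big)^2~\geq~k^2+\frac{1}{5}-\frac{1}{15}~>~k^2\,.$$

\textbf{Case II:} $\frac{15}{11}k<t\leq 2k$.

Let $s=3k-t$. Then $ts-\frac{5}{12}s^2=\frac{1}{12}(3k-t)(17t-15k)$. This function is concave in $t$, and at the two ends of the interval it takes the values $\frac{135}{121}k^2$ and $\frac{19}{12}k^2$. So it exceeds $k^2$, again contrary to Lemma \ref{count}. \hfill $\Box$

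\section{More colors and the remaining gap}

\textbf{Theorem \ref{three}}\\
\textit{For $c\geq 3$ and $k\in\mathbb{N}$, we have $r_c(k+1)\geq 2ck+\big\lfloor\frac{k}{2}\big\rfloor+1$.}

\textbf{Proof.~} We use the colors $1,\dots,c$, read modulo $c$. Let $Z,V_1,\dots,V_c$ be disjoint sets with $|Z|=\lfloor k/2\rfloor$ and $|V_i|=2k$. The edges inside $Z$ are colored arbitrarily, and those between $Z$ and $V_i$ get color $i$.

Split $V_i$ into sets $V_i^1,V_i^3$ of size $\lceil k/2\rceil$ and $V_i^2,V_i^4$ of size $\lfloor k/2\rfloor$. Inside $V_i$, we give
\begin{itemize}
\item color $i$ to the edges between $V_i^1$ and $V_i^3$ and between $V_i^2$ and $V_i^4$;\vspace*{-1ex}
\item color $i+1$ to the edges inside $V_i^1\cup V_i^2$ and inside $V_i^3\cup V_i^4$;\vspace*{-1ex}
\item color $i+2$ to the edges between $V_i^1$ and $V_i^4$ and between $V_i^2$ and $V_i^3$.
\end{itemize}
For $j\neq i$, let $H_{ij}=V_i^1\cup V_i^4$ if $j\equiv i+2 \pmod c$, and $H_{ij}=V_i^1\cup V_i^2$ otherwise. Let $H'_{ij}=V_i\setminus H_{ij}$. Both sets have size $k$ and are anticliques in color $i$, and no edge between them has color $j$. For $1\leq i<j\leq c$, the edges between $H_{ij}$ and $H_{ji}$ and between $H'_{ij}$ and $H'_{ji}$ get color $i$. The other edges between $V_i$ and $V_j$ get color $j$.

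Consider the graph of any color $j$. For $i\neq j$, the neighborhood of each of the sets $H_{ij}$ and $H'_{ij}$ is one of the anticliques $H_{ji}$ and $H'_{ji}$. By Lemma \ref{deletion}\,(iii), we may delete all these sets, which leaves $V_j\cup Z$. Now the vertices of $V_j$ have degree at most $\lceil k/2\rceil+|Z|=k$. Deleting them leaves fewer than $k$ vertices. Hence, every color class is thin. \hfill $\Box$

\textbf{Theorem \ref{many}}\\
\textit{For every $k\in\mathbb{N}$, we have $r_c(k+1)/c\to d_k$ as $c\to\infty$.}

We use the following standard consequence of the theorem of Pippenger and Spencer \cite{PS}. Consider a sequence of $u$-uniform hypergraphs, with $u$ fixed, in which all degrees are $(1+o(1))\Delta$ with $\Delta\to\infty$, and any two points lie in $o(\Delta)$ common hyperedges. Then there are matchings that cover all but an $o(1)$-fraction of the points.

\textbf{Proof.~} In a coloring of $K_n$ with $c$ colors, some color class has average degree at least $(n-1)/c$. Hence, $r_c(k+1)\leq c\,d_k+2$.

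For the converse, fix a thin graph $H$ with $h$ vertices and average degree $d>0$. Let $c\to\infty$ and $n=\lfloor dc\rfloor$. We define a hypergraph whose points are the edges of $K_n$ and the pairs $(v,i)$ of a vertex and a color. For every copy $H'$ of $H$ in $K_n$ and every color $i$, it has the hyperedge $E(H')\cup\big(V(H')\times\{i\}\big)$.

Let $T=\Theta(n^h)$ be the number of copies of $H$ in $K_n$. Every pair $(v,i)$ has degree $\Delta=Th/n$, and every edge of $K_n$ has degree
$$\frac{c\,T\,e(H)}{\binom{n}{2}}~=~\frac{cd}{n-1}\,\Delta~=~(1+o(1))\Delta\,.$$
Two edges of $K_n$ lie in $\mathcal{O}(c\,n^{h-3})$ common hyperedges, and any other two points in $\mathcal{O}(n^{h-2})$. Both bounds are $o(\Delta)$. So there is a matching that misses only $o(n^2)$ points. It colors all but $o(n^2)$ edges of $K_n$ so that every color class is a vertex-disjoint union of copies of $H$, and hence thin.

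After deleting $o(n)$ vertices, the uncolored edges form a graph of maximum degree $o(n)$. We greedily split it into $o(n)$ matchings, which are thin, and give each of them a new color. Thus $r_{c+o(c)}(k+1)\geq (d-o(1))c$. As $r_c(k+1)$ is nondecreasing in $c$ and $d$ can be chosen arbitrarily close to $d_k$, the claim follows. \hfill $\Box$

For two colors, the exact value remains unknown. By Theorem \ref{upper}, we have $r_2(k+1)=4k+1$ for $k\leq 3$, so the least $k$ for which this formula fails lies between $4$ and $36$. For large $k$, Theorems \ref{lower} and \ref{upper} give
$$4.027\,k~<~r_2(k+1)~<~4.291\,k\,.$$
We do not expect either constant to be sharp. In particular, the proof of Theorem \ref{upper}a never uses that a piece together with its separator has to be thin, whereas this condition governs the construction in Section 2.

\textbf{Problem}\\
\textit{Does $r_2(k+1)/k$ converge for $k\to\infty$, and if so, what is its limit?}

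\end{document}
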